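# An Exact Quantum Query Trichotomy for Regular Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many quantum queries are needed to decide whether a word of known length $n$ belongs to a fixed regular language, possibly under a regular promise. Aaronson, Grier and Schaeffer showed that, without a promise, this number is $O(1)$, $\widetilde\Theta(\sqrt n)$ or $\Theta(n)$. Their middle regime hides a power of $\log n$ whose exponent grows with the language, and they left its exact order open.

Our main result is that no logarithm is needed. Every star-free language can be decided with $O(\sqrt n)$ quantum queries, so the regimes are exactly $O(1)$, $\Theta(\sqrt n)$ and $\Theta(n)$. More precisely, products in a finite aperiodic monoid of $\mathcal J$-height $h$ can be computed with $C^{h+1}\sqrt n$ queries, for an absolute constant $C$. This gives the tight bound $2^{\Theta(k)}\sqrt n$ for the Dyck language of depth $k\le\log n$. It also gives an exact quantum counterpart of the conditional membership trichotomy of Amarilli, Labbe and Paperman: for a star-free target under any regular promise, the regimes are $O(1)$, $\Theta(\log n)$ and $\Theta(\sqrt n)$.

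## 1 Introduction

We consider the task of deciding membership in a fixed regular language when the length $n$ of the input is known and its letters are accessed by queries. Classically, the task takes either constantly many or linearly many queries [1]. Quantum algorithms add a third behavior. For instance, Grover's algorithm [12] decides $\Sigma^*a\Sigma^*$ with $\Theta(\sqrt n)$ queries, whereas parity still needs $\Theta(n)$. Aaronson, Grier and Schaeffer [1] extended the speedup to all *star-free* languages, that is, all languages definable in first-order logic with order. They deduced that every regular language has quantum query complexity $O(1)$, $\widetilde\Theta(\sqrt n)$ or $\Theta(n)$.

However, their algorithm loses logarithmic factors at each level of a recursion whose depth depends on the language. The difficulty is already visible for $\Sigma^*20^*2\Sigma^*$ over $\Sigma=\{0,1,2\}$. An occurrence of $20^*2$ of roughly known length can be found with $O(\sqrt n)$ queries, but there are $\log n$ length scales to try. To our knowledge, the best bound even for this language is $O(\sqrt{n\log n})$ [10].

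Logarithms can also be real in this area. Amarilli, Labbe and Paperman [2] recently classified *conditional membership*, where the input is promised to lie in a regular language $P$ and one must decide whether it lies in a regular target $T\subseteq P$. They showed that the deterministic complexity is $O(1)$, $\Theta(\log n)$ or $\Theta(n)$. This raises the question of which logarithms in the quantum bounds are necessary.

**Contributions.** We show that all logarithms in the square-root regime can be removed. As in [2], complexities are made monotone by taking the maximum over all lengths up to $n$. Table 1 gives examples.

**Theorem 1.1.** *Every star-free language has quantum query complexity $O(\sqrt n)$. Moreover:*

- *Every regular language has quantum query complexity $O(1)$, $\Theta(\sqrt n)$ or $\Theta(n)$.*
- *Conditional membership in a star-free target, under any regular promise, has quantum query complexity $O(1)$, $\Theta(\log n)$ or $\Theta(\sqrt n)$.*

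The theorem follows from a bound that is uniform in the language. Products in an aperiodic monoid of $\mathcal J$-height $h$ take at most $C^{h+1}\sqrt n$ queries, whatever the size of the monoid. The exponential dependence on $h$ is necessary, by the lower bound of [4] for balanced parentheses of bounded depth. For that problem, we obtain a polynomial speedup up to depth $\delta\log n$ for some constant $\delta>0$. The previous upper bound was nontrivial only up to depth $O(\log n/\log\log n)$.

The main new ingredient is an optimal algorithm for a problem that we call *leaf search*. The input determines an unknown partition of $[n]$ into dyadic intervals, which are the leaves of a hidden binary tree. Testing an interval $I$ costs $O(\sqrt{|I|})$ queries, and we must decide whether some leaf is marked. If the partition were known, $O(\sqrt n)$ queries would suffice. We show that the same bound holds when it is unknown.

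The algorithm uses a dichotomy at each node of the tree. If the tree extends far below the node in most places, then a positive input can prove very cheaply that the node is internal. Otherwise a noticeable part of the interval soon leaves the recursion, and negative inputs can use this saving to take over some of the cost. One random probe per node balances the two cases without deciding which of them holds. We then show that one step down the $\mathcal J$-order of an aperiodic monoid amounts to one leaf search and a few binary searches.

**Related work.** Our induction on the $\mathcal J$-order goes back to Schützenberger [23] and is the one used in [1]. Childs, Kothari, Kovacs-Deak, Sundaram and Wang [10] obtained their bound for $\Sigma^*20^*2\Sigma^*$ by quantum divide and conquer. Cornelissen [11] treated that language and the Dyck language of depth 3 by composing span programs along graphs. For depth $k$, Ambainis et al. [4] proved the bounds $\Omega(c^k\sqrt n)$ and $O(\sqrt n(\log n)^{k/2})$, with $c>1$ a constant.

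The closest recent work is by Lee and Santha [19]. They give a tight bound without logarithms for commutative aperiodic monoids. For arbitrary aperiodic monoids of size $m$, they give the bound $\sqrt n\,(\log n)^{O((m\log m)^{1/3})}$. Our bound is optimal for every fixed nontrivial aperiodic monoid. Theirs can be better when the monoid grows with $n$ and has large height.

Leaf search resembles search with variable times [3]. When the times are unknown, that problem has an unavoidable logarithmic overhead [5]. Our setting escapes this lower bound because an expensive item occupies a long interval, which can be tested directly.

Weighted composition of adversary solutions along formulas and decision trees is standard [22, 16, 8], and randomness has been used in such constructions before [8, 11, 19]. What is new here is the probe and the reweighting that it triggers. The analysis is inspired by the John–Nirenberg inequality [17], but does not use it.

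**Table 1.** Examples of quantum query complexities.

| Problem | Earlier upper bound | This paper |
|---|---|---|
| $\Sigma^*20^*2\Sigma^*$ | $O(\sqrt{n\log n})$ [10] | $\Theta(\sqrt n)$ |
| Dyck words of depth $k\le\log n$ | $O(\sqrt n(\log n)^{k/2})$ [4] | $2^{\Theta(k)}\sqrt n$ |
| Any star-free language | $\sqrt n(\log n)^{O(1)}$ [1] | $O(\sqrt n)$ |

**Paper outline.** Section 2 gives prerequisites and states our results. Section 3 solves leaf search. Section 4 derives the upper bound for aperiodic monoids and applies it to Dyck languages. Section 5 completes the classification, and Section 6 concludes.

## 2 Preliminaries and Main Result

Write $[n]=\{1,\dots,n\}$. An input is a word $x\in\Gamma^n$ over a finite alphabet, identified with $\mathbb Z_{|\Gamma|}$. A query applies the unitary $|i,a\rangle\mapsto|i,a+x_i\rangle$. For a function $f$ on $X\subseteq\Gamma^n$, let $Q(f)$ be the least number of queries with which a quantum algorithm computes $f$ on $X$ with error at most $1/3$. Taking the most frequent answer of $O(\log(1/\varepsilon))$ runs reduces the error to $\varepsilon$.

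For regular languages $T\subseteq P\subseteq\Sigma^*$, let $Q_{P,T}(n)$ be the maximum, over $n'\le n$, of the quantum query complexity of membership in $T$ on $P\cap\Sigma^{n'}$. Let $D_{P,T}(n)$ be its deterministic analogue. Ordinary membership is the case $P=\Sigma^*$.

**Adversary solutions.** We design algorithms through the dual of the general adversary bound.

**Definition 2.1.** A *solution* $\mathsf F$ for $f\colon X\to\{0,1\}$ is a family of real vectors $u_{x,i}$, for $x\in X$ and $i\in[n]$, such that
$$\sum_{i\,:\,x_i\ne y_i}\langle u_{x,i},u_{y,i}\rangle=1\qquad\text{whenever } f(x)=1\text{ and }f(y)=0 .$$
The *weight* of $x$ is $w_{\mathsf F}(x)=\sum_i\|u_{x,i}\|^2$. We call it a *positive weight* if $f(x)=1$, and a *negative weight* if $f(x)=0$.

**Fact 2.2** ([14, 22, 18]). *There is an absolute constant $c_0$ such that, for every finite $\Gamma$, every $X\subseteq\Gamma^n$ and every $f\colon X\to\{0,1\}$:*

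1. *$f$ has a solution whose weights are all at most $c_0Q(f)$.*
2. *If $f$ has a solution with positive weights at most $a$ and negative weights at most $b$, then $Q(f)\le c_0\sqrt{ab}$.*

We use the following standard operations.

**Lemma 2.3.** *Let $\mathsf F,\mathsf F_1,\dots,\mathsf F_r$ be solutions for $f,f_1,\dots,f_r$, and let $\alpha>0$.*

1. *There is a solution $\neg\mathsf F$ for $\neg f$ with the same weights as $\mathsf F$.*
2. *There is a solution $\alpha\mathsf F$ for $f$ in which positive weights are divided by $\alpha$ and negative weights are multiplied by $\alpha$.*
3. *There is a solution $\bigvee_j\mathsf F_j$ for $\bigvee_jf_j$. Its positive weights are $\min\{w_{\mathsf F_j}(x):f_j(x)=1\}$ and its negative weights are $\sum_jw_{\mathsf F_j}(x)$.*
4. *There is a solution $\bigwedge_j\mathsf F_j$ for $\bigwedge_jf_j$. Its positive weights are $\sum_jw_{\mathsf F_j}(x)$ and its negative weights are $\min\{w_{\mathsf F_j}(x):f_j(x)=0\}$.*

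*Proof.* For (1), keep the same vectors. For (2), multiply the vectors of positive inputs by $\alpha^{-1/2}$ and those of negative inputs by $\alpha^{1/2}$. For (3), work in the direct sum of the $r$ spaces. A negative input uses its vectors in all summands. A positive input uses its vectors in one summand attaining the minimum, and zero in the others. Only that summand contributes to the inner products. Item (4) follows from (1) and (3). ∎

**Algebraic prerequisites.** All monoids are finite. A monoid is *aperiodic* if it contains no nontrivial group. For $m,m'\in M$, write $m\le_{\mathcal J}m'$ if $m\in Mm'M$, and $m\mathrel{\mathcal J}m'$ if this holds in both directions. Write $m\mathrel{\mathcal R}m'$ if $mM=m'M$, and $m\mathrel{\mathcal L}m'$ if $Mm=Mm'$. We use two classical facts [20]:

- *Stability:* $mb\mathrel{\mathcal J}m$ implies $mb\mathrel{\mathcal R}m$, and $am\mathrel{\mathcal J}m$ implies $am\mathrel{\mathcal L}m$.
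- In an aperiodic monoid, an element is determined by its $\mathcal R$-class and its $\mathcal L$-class.

The *depth* $\operatorname{dp}(m)$ is the largest $k$ for which there is a strict chain $1=m_0>_{\mathcal J}\cdots>_{\mathcal J}m_k$ with $m_k\mathrel{\mathcal J}m$. The *height* of $M$ is the largest depth of an element.

**Lemma 2.4.** *For all $a,m,b\in M$ we have $\operatorname{dp}(amb)\ge\operatorname{dp}(m)$. If $\operatorname{dp}(mb)=\operatorname{dp}(m)$ then $mb\mathrel{\mathcal R}m$, and if $\operatorname{dp}(am)=\operatorname{dp}(m)$ then $am\mathrel{\mathcal L}m$. If $M$ is aperiodic, then $1$ is its only element of depth $0$.*

*Proof.* Depth is constant on $\mathcal J$-classes and increases strictly when we move strictly down the $\mathcal J$-order. With stability, this gives the first two claims. An element of depth $0$ is then both $\mathcal R$- and $\mathcal L$-equivalent to $1$, which gives the last claim. ∎

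Let $L$ be a regular language with syntactic morphism $\eta\colon\Sigma^*\to M$. Since $M$ has finitely many subsets, there is $s\ge1$ with $\eta(\Sigma^s)=\eta(\Sigma^{2s})$. The set $\eta(\Sigma^s)$ is a semigroup that does not depend on the choice of such an $s$. The language is *quasi-aperiodic* if this semigroup contains no nontrivial group. Star-free languages have aperiodic syntactic monoids [23], so they are quasi-aperiodic. The quasi-aperiodic languages are exactly the regular languages in $\mathrm{AC}^0$ [6].

**Result statement.** Our main technical result is the following.

**Theorem 2.5.** *There is an absolute constant $C$ such that, for every aperiodic monoid $M$ of height $h$ and every $n\ge1$, the product $x_1\cdots x_n$ of an input $x\in M^n$ can be computed with at most $C^{h+1}\sqrt n$ quantum queries.*

It yields the following classification, which contains Theorem 1.1.

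**Theorem 2.6.** *Let $T\subseteq P$ be regular languages such that $T=P\cap L$ for some quasi-aperiodic language $L$. Then exactly one of the following holds:*

1. ***Constant regime.*** *$D_{P,T}(n)=O(1)$ and $Q_{P,T}(n)=O(1)$.*
2. ***Logarithmic regime.*** *$D_{P,T}(n)=\Theta(\log n)$ and $Q_{P,T}(n)=\Theta(\log n)$.*
3. ***Square-root regime.*** *$D_{P,T}(n)=\Theta(n)$ and $Q_{P,T}(n)=\Theta(\sqrt n)$.*

*Without a promise, a regular language has quantum query complexity $O(1)$ or $\Theta(\sqrt n)$ if it is quasi-aperiodic, and $\Theta(n)$ otherwise.*

In Sections 3 and 4, all constants hidden in $O(\cdot)$ are absolute.

## 3 Searching the Leaves of a Hidden Tree

We first define leaf search. We then introduce random probes, use them to build a random solution, and bound its expected weights.

### 3.1 The Leaf Search Problem

Let $N$ be a power of two. The *dyadic intervals* of $[N]$ are $[N]$ itself and, recursively, the two halves $I',I''$ of each dyadic interval $I$ with $|I|\ge2$.

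**Definition 3.1.** A *leaf search instance* on $X\subseteq\Gamma^n$ consists of functions $s_I,g_I\colon X\to\{0,1\}$ for each dyadic interval $I$. On input $x$, the interval $I$ is *closed* if $s_I(x)=1$ and *open* otherwise. It is *marked* if $g_I(x)=1$. We require that singletons are always closed, and that both halves of a closed interval are closed.

The *leaves* are the maximal closed dyadic intervals. They partition $[N]$. The instance has *cost* $t>0$ if $Q(s_I)$ and $Q(g_I)$ are at most $t\sqrt{|I|}$ for all $I$.

The functions $s_I$ and $g_I$ may depend on letters outside $I$.

**Example 3.2.** Let $x\in\{0,1,2\}^N$. Call $I$ closed if it is a singleton or contains only zeros. Call it marked if it is closed and meets an occurrence of $20^*2$ of length at most $4|I|$. Both tests take $O(\sqrt{|I|})$ queries: for the second, find the nearest nonzero letters on each side within distance $4|I|$. Every occurrence of $20^*2$ contains a closed dyadic interval of at least a quarter of its length. So some leaf is marked exactly when $x\in\Sigma^*20^*2\Sigma^*$.

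**Proposition 3.3 (Leaf search).** *For an instance of cost $t$, we can decide whether some leaf is marked with $O(t\sqrt N)$ quantum queries.*

We prove this in the rest of the section. Define functions $f_I$ recursively by
$$f_I(x)=\begin{cases}g_I(x)&\text{if $I$ is closed on }x,\\ f_{I'}(x)\vee f_{I''}(x)&\text{if $I$ is open on }x.\end{cases}$$
Our goal is to compute $f_{[N]}$.

Put $\tau=(c_0t)^2$. By Fact 2.2(1) and scaling, there are solutions $\mathsf S_I$ for $s_I$, $\mathsf O_I$ for $\neg s_I$, and $\mathsf G_I$ for $g_I$, each having
$$\text{positive weights at most }1\quad\text{and}\quad\text{negative weights at most }\tau|I|.\tag{1}$$
Composing these directly along the recursion would pay at each of the $\log N$ levels of the tree. We avoid this by guarding the test $s_I$ with a cheaper random test.

### 3.2 Random Probes

**Definition 3.4.** Let $I$ be dyadic with $|I|=2^D$ and $D\ge1$. A *probe* of $I$ is a pair $(z,\ell)$ of independent random variables. The position $z$ is uniform in $I$. The level $\ell\in\{0,\dots,D\}$ satisfies $\Pr[\ell\ge k]=(2/3)^k$ for $0\le k\le D$.

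Let $R_k$ be the dyadic interval of size $2^{-k}|I|$ containing $z$. The *outcome* of the probe is the function $b_I=s_{R_\ell}$.

Fix an input $x$. Let $j$ be the least $k$ such that $R_k$ is closed; it exists because $R_D$ is a singleton. Put
$$p=(2/3)^j,\qquad \beta_I=\mathbb E_z[p].$$
We have $b_I(x)=1$ exactly when $\ell\ge j$. Hence
$$\Pr[b_I(x)=1\mid z]=p\qquad\text{and}\qquad\Pr[b_I(x)=1]=\beta_I .$$
For a singleton $I$ we put $\beta_I=1$. Intuitively, $\beta_I$ measures how much of $I$ is covered by closed intervals within a few levels.

**Claim 3.5.** *If $I$ is closed, then $\beta_I=1$. If $I$ is open, then $\beta_{I'}+\beta_{I''}=3\beta_I$.*

*Proof.* If $I$ is closed then $j=0$. If $I$ is open, the value of $j$ for $I$ is one more than its value for the half containing $z$. So $\beta_I=\frac23\cdot\frac12(\beta_{I'}+\beta_{I''})$. ∎

The next lemma shows that the outcome $0$ is cheap to certify whenever the outcome $1$ is unlikely.

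**Lemma 3.6.** *For every value of the probe, there are solutions $\mathsf B_I$ for $b_I$ and $\mathsf A_I$ for $\neg b_I$ such that, for all $x$:*

- *if $b_I(x)=1$, then $w_{\mathsf B_I}(x)\le4$ and $w_{\mathsf A_I}(x)\le4\tau|I|$;*
- *if $b_I(x)=0$, then $w_{\mathsf B_I}(x)\le\frac32p\,\tau|I|$ and $w_{\mathsf A_I}(x)\le\frac32p$.*

*Proof.* Dyadic subintervals of closed intervals are closed, so $b_I=\bigwedge_{k=\ell}^Ds_{R_k}$. Define
$$\mathsf B_I=\bigwedge_{k=\ell}^D\,(4/3)^k\,\mathsf S_{R_k}.$$
By (1), the conjunct of index $k$ has positive weights at most $(3/4)^k$. Its negative weights are at most $(4/3)^k\tau2^{-k}|I|=(2/3)^k\tau|I|$.

If $b_I(x)=1$, the weight of $x$ is at most $\sum_{k\ge0}(3/4)^k=4$. If $b_I(x)=0$, then $\ell\le j-1$, so the conjunct of index $j-1$ is present and false. The weight of $x$ is then at most $(2/3)^{j-1}\tau|I|=\frac32p\,\tau|I|$.

Finally, take $\mathsf A_I=(\tau|I|)(\neg\mathsf B_I)$. ∎

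### 3.3 A Random Solution

Draw independent probes for all dyadic intervals of size at least $2$. For a singleton $I$, put $\mathsf F_I=\mathsf G_I$. Otherwise, put $\mathsf H_I=\mathsf F_{I'}\vee\mathsf F_{I''}$ and
$$\mathsf F_I=(\mathsf A_I\wedge\mathsf H_I)\ \vee\ \Big(\mathsf B_I\wedge\big((\mathsf S_I\wedge\mathsf G_I)\vee(\mathsf O_I\wedge\tfrac98\mathsf H_I)\big)\Big).\tag{2}$$
If the outcome is $0$, then $I$ must be open and we recurse directly. If it is $1$, we pay for testing $I$ itself. To compensate, we shift weight from positive to negative inputs in the recursive call, by the factor $9/8$.

For every choice of probes, $\mathsf F_I$ is a solution for $f_I$, by induction on $|I|$. Indeed, if $I$ is closed then $b_I(x)=1$ and (2) evaluates to $g_I(x)$. If $I$ is open, (2) evaluates to $f_{I'}(x)\vee f_{I''}(x)$ for either outcome.

We now fix $x$ and bound its expected weight, omitting $x$ from the notation. Note that $w_{\mathsf H_I}$ depends only on the probes of proper subintervals of $I$. It is therefore independent of the probe of $I$.

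**Claim 3.7.** *If $f_I(x)=1$, then $\mathbb E[w_{\mathsf F_I}]\le60$.*

*Proof.* We use induction on $|I|$. For a singleton the weight is at most $1$. For any other closed interval, the solutions $\mathsf B_I,\mathsf S_I,\mathsf G_I$ are all true, and the weight is at most $4+1+1$.

Suppose that $I$ is open. One of its halves has value $1$, so $\mathbb E[w_{\mathsf H_I}]\le60$. There are two cases:

- If $b_I=0$, the first disjunct of (2) gives $w_{\mathsf F_I}\le\frac32p+w_{\mathsf H_I}$.
- If $b_I=1$, the second disjunct gives $w_{\mathsf F_I}\le4+1+\frac89w_{\mathsf H_I}$.

Conditioned on $z$, the second case has probability $p$. Thus
$$\mathbb E[w_{\mathsf F_I}\mid z]\le(1-p)\Big(\tfrac32p+60\Big)+p\Big(5+\tfrac89\cdot60\Big)\le60+p\Big(\tfrac{13}2-\tfrac{60}9\Big)\le60.\qquad∎$$

For negative inputs, the factors $9/8$ accumulate along the branches. We absorb them by strengthening the induction hypothesis with the term $\beta_I$.

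**Claim 3.8.** *If $f_I(x)=0$, then $\mathbb E[w_{\mathsf F_I}]\le26\,(2-\beta_I)\,\tau|I|$.*

*Proof.* We use induction on $|I|$. If $I$ is closed, the claimed bound is $26\tau|I|$. For a singleton the weight is at most $\tau$. For any other closed interval, the solutions $\mathsf A_I,\mathsf G_I,\mathsf O_I$ are all false, and the weight is at most $(4+1+1)\tau|I|$.

Suppose that $I$ is open, and write $\beta=\beta_I$ and $W=\mathbb E[w_{\mathsf H_I}]$. Both halves have value $0$. By the induction hypothesis and Claim 3.5,
$$W\le26\,(4-\beta_{I'}-\beta_{I''})\,\tau\frac{|I|}2=(52-39\beta)\,\tau|I|.$$
In particular, $W\le52\tau|I|$. There are two cases:

- If $b_I=0$, we refute the first disjunct of (2) at $\mathsf H_I$ and the second at $\mathsf B_I$. This gives $w_{\mathsf F_I}\le w_{\mathsf H_I}+\frac32p\,\tau|I|$.
- If $b_I=1$, we refute the first disjunct at $\mathsf A_I$ and the second at $\mathsf S_I$ and $\frac98\mathsf H_I$. This gives $w_{\mathsf F_I}\le5\tau|I|+\frac98w_{\mathsf H_I}$.

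The second case has probability $\beta$, and $\mathbb E[p]=\beta$. Hence
$$\mathbb E[w_{\mathsf F_I}]\le W+\tfrac18\beta W+\tfrac{13}2\beta\,\tau|I|\le\Big(52-39\beta+\tfrac{13}2\beta+\tfrac{13}2\beta\Big)\tau|I|=26\,(2-\beta)\,\tau|I|.\qquad∎$$

*Proof of Proposition 3.3.* Let $\rho$ denote the choice of all probes. Let $X_\rho$ consist of the positive inputs of weight at most $600$ in $\mathsf F_{[N]}$ and the negative inputs of weight at most $520\tau N$. By Claims 3.7 and 3.8 and Markov's inequality, each fixed input belongs to $X_\rho$ with probability at least $9/10$.

Restricting $\mathsf F_{[N]}$ to $X_\rho$ gives a solution for the restriction of $f_{[N]}$. By Fact 2.2(2), there is an algorithm that makes $O(\sqrt{\tau N})=O(t\sqrt N)$ queries and errs with probability at most $1/10$ on every input of $X_\rho$. We draw $\rho$, which takes no queries, and run this algorithm. On every input of $X$, the error is at most $1/5$. ∎

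## 4 The Square-Root Regime

We now prove Theorem 2.5. Fix an aperiodic monoid $M$. For $d\ge0$ and $x\in M^n$, let $\pi_d(x)$ be the product $x_1\cdots x_n$ if this product has depth at most $d$, and $\bot$ otherwise. We show that increasing $d$ costs only a constant factor.

**Proposition 4.1.** *Let $t\ge1$, and suppose that $\pi_d$ can be computed with at most $t\sqrt n$ queries at every length $n\ge1$. Then $\pi_{d+1}$ can be computed with $O(t\sqrt n)$ queries at every length $n\ge1$.*

Fix $d$ and $t$ as in the proposition. Pad the input with identity elements, so that its length is a power of two $N<2n$.

For an interval $I\subseteq[N]$, write $x_I$ for the product of its letters, with $x_\varnothing=1$. Call $I$ *shallow* if $\operatorname{dp}(x_I)\le d$. By Lemma 2.4, subintervals of shallow intervals are shallow. With $t\sqrt{|I|}$ queries we can test whether $I$ is shallow and, if so, obtain $x_I$.

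### 4.1 Heads and Tails

**Definition 4.2.** The *head* $\operatorname{hd}(I)$ of an interval $I$ is its shortest prefix that is not shallow, or $I$ itself if $I$ is shallow. The *tail* $\operatorname{tl}(I)$ is defined in the same way with suffixes.

Heads and tails are found by binary search. As in [4], no logarithm is lost, because the costs of the rounds decrease geometrically.

**Lemma 4.3.** *The products $x_{\operatorname{hd}(I)}$ and $x_{\operatorname{tl}(I)}$ can be computed with $O(t\sqrt{|I|})$ queries.*

*Proof.* By symmetry we consider the head, and we may assume that $I$ is nonempty. We maintain an interval $R\subseteq I$ containing the last position of $\operatorname{hd}(I)$. We also maintain the product $m$ of the part of $I$ before $R$. Initially $R=I$ and $m=1$.

While $|R|\ge2$, let $H$ consist of the first $\lfloor|R|/2\rfloor$ positions of $R$, and compute $\pi_d$ on $H$.

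- If the result is $\bot$, or if $\operatorname{dp}(mx_H)>d$, then the prefix of $I$ ending with $H$ is not shallow. We replace $R$ by $H$.
- Otherwise that prefix is shallow. We replace $R$ by $R\setminus H$ and $m$ by $mx_H$.

When $R=\{i\}$, we query $x_i$ and return $mx_i$.

In round $r=0,1,\dots$ we have $2\le|R|\le\lceil|I|/2^r\rceil$, and so $|H|\le|I|/2^r$. We repeat the call of round $r$ a number $O(r+1)$ of times, making its error at most $2^{-r}/200$. The total error is at most $1/100$. The number of queries is
$$1+\sum_{r\ge0}O\Big((r+1)\,t\sqrt{|I|/2^r}\Big)=O(t\sqrt{|I|}).\qquad∎$$

### 4.2 Detecting Deep Products

The main task is to decide whether the product has depth greater than $d+1$. We express this as a leaf search, generalizing Example 3.2.

Call a dyadic interval $I$ *closed* if it is shallow or a singleton. Let $I^-$ and $I^+$ be the intervals formed by the $4|I|$ positions just before and just after $I$, truncated at the ends of $[N]$. Define the interval
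$$\widehat I=\operatorname{tl}(I^-)\cup I\cup\operatorname{hd}(I^+).$$
Call $I$ *marked* if it is closed and $\operatorname{dp}(x_{\widehat I})>d+1$.

This is a leaf search instance of cost $O(t)$. Indeed, one call to $\pi_d$, or one query for a singleton, decides whether $I$ is closed and then gives $x_I$. Lemma 4.3 gives the other two factors of $x_{\widehat I}$.

**Lemma 4.4.** *We have $\operatorname{dp}(x_{[N]})>d+1$ if and only if some leaf is marked.*

*Proof.* If a leaf $I$ is marked, then $\operatorname{dp}(x_{[N]})\ge\operatorname{dp}(x_{\widehat I})>d+1$.

Conversely, suppose that $\operatorname{dp}(x_{[N]})>d+1$. Let $V=\{i,\dots,j\}$ be an inclusion-minimal interval with $\operatorname{dp}(x_V)>d+1$, and let $V^\circ=V\setminus\{i,j\}$.

We first show that $V^\circ$ is shallow. This is clear if it is empty. Otherwise write $a=x_i$, $m=x_{V^\circ}$ and $b=x_j$. By minimality, $am$ and $mb$ have depth at most $d+1$. If $V^\circ$ were not shallow, we would have $\operatorname{dp}(m)=\operatorname{dp}(mb)=d+1$. Lemma 2.4 would then give $m=mbc$ for some $c\in M$. Hence $am=(amb)c$, and $\operatorname{dp}(amb)\le\operatorname{dp}(am)\le d+1$, a contradiction.

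We next find a closed dyadic interval $K\subseteq V$ with $|V|\le4|K|$. If $|V|\le4$, take any singleton of $V$. Otherwise, let $\sigma$ be the largest power of two with $2\sigma-1\le|V^\circ|$. Any $2\sigma-1$ consecutive positions contain a dyadic interval of size $\sigma$, so $V^\circ$ contains such an interval $K$. It is shallow, hence closed. Maximality of $\sigma$ gives $|V^\circ|\le4\sigma-2$, that is, $|V|\le4|K|$.

Finally, let $I$ be the leaf containing $K$. We show that $V\subseteq\widehat I$, which implies that $I$ is marked. Suppose that $i$ lies to the left of $I$. Since $V$ meets $I$ and $|V|\le4|I|$, we have $i\in I^-$. The positions strictly between $i$ and $I$ lie in $V^\circ$, so they form a shallow proper suffix of $I^-$. The tail of $I^-$ is strictly longer than any such suffix, and so it contains $i$. Symmetrically, if $j$ lies to the right of $I$, then $j\in\operatorname{hd}(I^+)$. ∎

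### 4.3 Square-Root Upper Bound

*Proof of Proposition 4.1.* Write $m=x_{[N]}$. We perform the following steps, reducing the error of each call to $1/100$.

1. Compute $\pi_d(x)$. If it is not $\bot$, return it.
2. Decide whether $\operatorname{dp}(m)>d+1$, using Lemma 4.4 and Proposition 3.3. If so, return $\bot$.
3. Compute $u=x_{\operatorname{hd}([N])}$ and $v=x_{\operatorname{tl}([N])}$ by Lemma 4.3. Return the element that is $\mathcal R$-equivalent to $u$ and $\mathcal L$-equivalent to $v$.

If step 3 is reached without error, then $\operatorname{dp}(m)=d+1$. The head and tail of $[N]$ are not shallow, so $u$ and $v$ also have depth $d+1$. Since $m\in uM$ and $m\in Mv$, Lemma 2.4 gives $m\mathrel{\mathcal R}u$ and $m\mathrel{\mathcal L}v$. By aperiodicity, $m$ is the only such element.

Each step makes $O(t\sqrt N)=O(t\sqrt n)$ queries. ∎

*Proof of Theorem 2.5.* By Lemma 2.4, a product has depth $0$ exactly when all its letters equal $1$. So Grover search computes $\pi_0$ with $O(\sqrt n)$ queries. Let $C\ge1$ bound both this absolute constant and the one in Proposition 4.1. By induction, $\pi_d$ takes at most $C^{d+1}\sqrt n$ queries. The function $\pi_h$ is the product. ∎

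**Corollary 4.5.** *Every quasi-aperiodic language $L$ can be decided with at most $c_L\sqrt n$ quantum queries, for a constant $c_L$ depending only on $L$.*

*Proof.* Take $\eta$ and $s$ as in Section 2. Cut the input into blocks of $s$ letters and a remainder of fewer than $s$ letters, and read the remainder. The images of the blocks lie in the aperiodic monoid $\eta(\Sigma^s)\cup\{1\}$. A query to the image of a block can be simulated with $2s$ letter queries. Theorem 2.5 then gives the image of the whole word, which determines membership. ∎

### 4.4 Dyck Languages of Bounded Depth

Let $\mathrm{Dyck}_{k,n}$ be the problem of deciding whether a word of $n$ parentheses is balanced and has nesting depth at most $k$.

**Corollary 4.6.** *For all $k,n\ge1$ we have $Q(\mathrm{Dyck}_{k,n})\le C^{k+2}\sqrt n$.*

*Proof.* Let $M_k$ be the monoid of partial maps on $\{0,\dots,k\}$ generated by $i\mapsto i+1$ and $i\mapsto i-1$, composed from left to right. Identify the opening and closing parentheses with these two maps. A word is accepted exactly when its product sends $0$ to $0$.

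Every element of $M_k$ is a partial translation. It is either a partial identity, or its $(k+1)$-st power is the empty map. So $M_k$ is aperiodic.

The monoid is closed under taking inverses of partial injections. Let the rank of an element be the size of its domain. The rank of $amb$ is at most that of $m$. If the two are equal, then the domain of $m$ lies in the image of $a$, and the image of $m$ lies in the domain of $b$. In that case $m=a^{-1}(amb)b^{-1}$, so $m\mathrel{\mathcal J}amb$.

Thus every strict step down the $\mathcal J$-order lowers the rank, and the height is at most $k+1$. Apply Theorem 2.5. ∎

Ambainis et al. [4] proved that $Q(\mathrm{Dyck}_{k,n})=\Omega(c^k\sqrt n)$ for even $n$ and $k\le\log n$, with a constant $c>1$. So Corollary 4.6 and Theorem 2.5 are both tight up to the base of the exponential.

They also proved that, for every $\varepsilon>0$, some depth $O(\log n)$ forces $\Omega(n^{1-\varepsilon})$ queries. Corollary 4.6 gives $O(n^{1/2+\varepsilon})$ queries whenever $k\le\varepsilon\log n/\log C$. The speedup therefore disappears at depths of order $\log n$, and not before.

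## 5 Complexity Classification

It remains to prove the lower bounds of Theorem 2.6. They follow by applying standard quantum techniques to the hard inputs identified in [2]. The following statement collects the main theorem of that paper and the words constructed in its two lower bound proofs.

**Fact 5.1** ([2, Sections 2–4]). *For regular languages $T\subseteq P$, the function $D_{P,T}(n)$ is $O(1)$, $\Theta(\log n)$ or $\Theta(n)$. Moreover:*

1. *If it is not $O(1)$, there are words $u,v$ and nonempty words $E,F,X,Y$ of a common length such that $uE^*XF^*v\subseteq T$ and $uE^*YF^*v\subseteq P\setminus T$.*
2. *If it is $\Theta(n)$, there are $r\ge1$, words $b_0,\dots,b_r$ and, for each $i\in[r]$, nonempty words $E_i,X_i,Y_i$ of a common length, such that*
$$b_0\prod_{i=1}^r(E_i^+X_iE_i^+b_i)\subseteq T\qquad\text{and}\qquad b_0\prod_{i=1}^r(E_i^+Y_iE_i^+b_i)\subseteq P\setminus T.$$

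### 5.1 Logarithmic Lower Bound

We use the Hilbert matrix argument for ordered search of Høyer, Neerbek and Shi [15].

**Proposition 5.2.** *If $D_{P,T}(n)$ is not $O(1)$, then $Q_{P,T}(n)=\Omega(\log n)$.*

*Proof.* Take the words of Fact 5.1(1) and fix $k\ge2$. For $0\le i,j<k$, put
$$x^i=uE^iXF^{k-1-i}v,\qquad y^j=uE^jYF^{k-1-j}v,\qquad\Lambda_{ij}=\frac1{|i-j|+1}.$$
For a position $p$, let $\Lambda^{(p)}$ be obtained from $\Lambda$ by setting to zero the entries where $x^i$ and $y^j$ agree at $p$. The adversary bound [14] says that separating the $x^i$ from the $y^j$ takes $\Omega(\|\Lambda\|/\max_p\|\Lambda^{(p)}\|)$ queries.

Every row sum of $\Lambda$ is at least $\ln(k/2)$, so $\|\Lambda\|\ge\ln(k/2)$. Number the $k$ middle blocks from $0$. The words $x^i$ and $y^j$ can differ in block $m$ only if $i\le m\le j$ or $j\le m\le i$. On each of these two ranges, $\Lambda$ is a submatrix of the Hilbert matrix $(1/(a+b+1))_{a,b\ge0}$, whose norm is $\pi$. All entries are nonnegative, so $\|\Lambda^{(p)}\|\le2\pi$.

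We obtain $\Omega(\log k)$ queries at a length linear in $k$. Monotonicity of $Q_{P,T}$ concludes the proof. ∎

### 5.2 Square-Root Lower Bound

We use the hybrid argument of [9] in the following form. Suppose that $k$ words are obtained from a word $w$ by modifying $k$ pairwise disjoint sets of positions, one set for each word. Then the average acceptance probability of a $q$-query algorithm on these words is within $4q/\sqrt k$ of its acceptance probability on $w$.

**Proposition 5.3.** *If $D_{P,T}(n)=\Theta(n)$, then $Q_{P,T}(n)=\Omega(\sqrt n)$.*

*Proof.* Take the words of Fact 5.1(2) and fix $k\ge1$. Consider random inputs $b_0w_1b_1\cdots w_rb_r$ with independent $w_i$. Each $w_i$ follows one of three distributions:
$$E_i^aX_iE_i^{k+1-a},\qquad E_i^{k+2},\qquad E_i^aY_iE_i^{k+1-a},$$
where $a$ is uniform in $[k]$.

Fix the other factors and switch $w_i$ between the middle distribution and one of the other two. By the hybrid argument, this changes the acceptance probability by at most $4q/\sqrt k$, whether or not the words satisfy the promise.

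With $2r$ such switches we pass from a distribution on $T$ to a distribution on $P\setminus T$. So a correct algorithm has $8rq/\sqrt k\ge1/3$. The length is linear in $k$, and monotonicity concludes the proof. ∎

### 5.3 The Trichotomies

*Proof of Theorem 2.6.* Suppose that $T=P\cap L$ with $L$ quasi-aperiodic. Fact 5.1 gives three cases for $D_{P,T}$. In the first two, the upper bound follows from $Q_{P,T}\le D_{P,T}$. In the third, we decide $L$ by Corollary 4.5. Propositions 5.2 and 5.3 give the matching lower bounds.

Now let $P=\Sigma^*$. The deterministic complexity is then $O(1)$ or $\Theta(n)$ [1]. So a quasi-aperiodic language has quantum complexity $O(1)$ or $\Theta(\sqrt n)$.

For the remaining languages we recall the linear lower bound of [1]. If $L$ is not quasi-aperiodic, then $\eta(\Sigma^s)$ contains a group with identity $e$ and an element $g$ of order $k\ge2$. Choose $E,G\in\Sigma^s$ with images $e$ and $g$. Since $\eta$ is syntactic, there are words $u,v$ such that exactly one of $uEv$ and $uGv$ belongs to $L$.

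For $w\in\{E,G\}^m$ with $m\ge1$, membership of $uwv$ in $L$ depends only on the number of blocks $G$ modulo $k$, and it differs between residues $0$ and $1$. This is a symmetric Boolean function of $m$ bits that, for large $m$, changes value at a weight within $k$ of $m/2$. Such a function needs $\Omega(m)$ quantum queries [7]. ∎

The classification is effective. Under the hypothesis of Theorem 2.6, the quantum regime is determined by the deterministic one. The latter can be computed in polynomial space from nondeterministic automata for $P$ and $T$ [2]. It is also decidable whether $T=P\cap L$ for some star-free $L$, since this is the problem of separating $T$ from $P\setminus T$ in first-order logic [13, 21].

## 6 Conclusion

We have shown that every star-free language can be decided as fast as unstructured search, up to a constant factor that is at most exponential in the height of its monoid. This makes the quantum trichotomy for regular languages exact, and it determines the complexity of bounded-depth Dyck languages up to the base of the exponential. For star-free targets under a regular promise, the only logarithm that remains is that of the binary search regime found in [2].

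Our bounds concern queries only, and we have not tried to optimize $C$. The optimal base for Dyck languages remains to be determined, as does the gate complexity of leaf search. It would also be natural to combine leaf search with the methods of [19], in order to bound the constant in terms of the cube root of the size of the monoid. Our upper bound does not cover promise problems that have no quasi-aperiodic separator. Finally, one may ask whether first-order properties of labeled trees admit the same speedup.
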